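\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\an}{\mathrm{an}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\wh}{\widehat}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}

\title{Radiality of definable sets in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Closed definable subsets of a Berkovich curve are known to be radial around a skeleton. We prove a radiality theorem for quasi-projective varieties of any dimension. Given a closed definable set, there is a deformation retraction onto a skeleton such that the time at which the path of a rigid point enters the set is a piecewise affine function of the end point of the path. We prove an analogous statement for finite morphisms. On a surface, the retraction can be chosen to map the whole set into itself. This stronger statement is false for threefolds in every positive residue characteristic.
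\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $k$ be an algebraically closed field, complete for a non-trivial non-Archimedean absolute value. The analytification of a smooth projective $k$-curve is a finite graph with open discs attached, and many of its natural subsets can be read off from such a graph. A subset is \emph{radial} around a skeleton $\Sigma$ if membership of a point is decided by its retraction to $\Sigma$ and its distance to $\Sigma$.

Temkin \cite{Te} proved that the multiplicity loci of a finite morphism of curves are radial. Welliaveetil \cite[Theorem 1.3]{W2} proved that every closed path connected definable subset of a smooth projective curve is radial, with a piecewise affine radius. Cubides Kovacsics and Poineau \cite{CP} removed the topological hypotheses, allowed analytic curves and proved a converse. These results rely on two features of curves. The Hrushovski--Loeser space $\wh C$ is a definable set, and there is only one path from a point to the skeleton.

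Both features are lost in higher dimension. Hrushovski and Loeser \cite[Theorem 11.1.1]{HL} retract $\wh V$ onto a skeleton while keeping constant finitely many definable functions on $V$, and this is used in \cite{W1} to control the splitting radius of a finite morphism. Most definable subsets of $\wh V$ do not come from $V$. An example is the set of points whose image under a given function $V\to\A^1$ is a disc of radius at least $r$. The paths of a retraction may have to cross the boundary of such a set, and our aim is to control where they do so.

\subsection{Radiality of definable sets}

Let $K$ be a maximally complete algebraically closed extension of $k$ with value group $\mathbb R_{>0}$. For a $k$-variety $V$ we have $\wh V(K)=V_K^{\an}$, and a closed surjection $\pi:V_K^{\an}\to V^{\an}$ \cite[\S 14.1]{HL}. The following is the definition of \cite{W2}, in any dimension.

\begin{defi}
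A subset $X\subset V^{\an}$ is \emph{closed definable} if $X=\pi(\X(K))$ for a closed, relatively $k$-definable subset $\X\subset\wh V$.
\end{defi}

Our retractions are called \emph{flows} (Definition \ref{flow}). A flow induces a continuous map $H:I\times V^{\an}\to V^{\an}$, where $I=[0,e]$ is an interval, such that
\[
H_0=\mathrm{id},\qquad H_sH_t=H_{\max(s,t)}.
\]
The image $\Sigma$ of $\tau:=H_e$ is a piecewise affine set, the \emph{skeleton}. We call the path $t\mapsto H_t(x)$ of a point $x\in V(k)$ a \emph{ray}.

\begin{thm}\label{main}
Let $V$ be a quasi-projective $k$-variety and let $X\subset V^{\an}$ be closed definable. There is a flow on $V$ for which $X\cap\Sigma$ is piecewise affine, and a piecewise affine function $\beta:X\cap\Sigma\to I$, such that for all $x\in V(k)$ and $t\in I$,
\[
H_t(x)\in X\iff \tau(x)\in X\ \text{ and }\ t\ge\beta(\tau(x)).
\]
\end{thm}

We assume neither that $V$ is smooth nor that $X$ is connected. Time plays the role of the distance to the skeleton, as it does for curves in \cite[Theorem 2.5]{W2}. Theorem \ref{main} is deduced from Theorem \ref{radial}, which applies to every definable function on $\wh V$, and hence also to definable sets that are not closed.

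\subsection{Backward branching index}

In \cite{W2}, the metric properties of a finite morphism of curves are computed by counting the points of a fibre whose rays have merged by a given time. This count is radial in every dimension.

\begin{thm}\label{morphism}
Let $\psi:V'\to V$ be a finite surjective morphism of irreducible projective $k$-varieties. There are flows $H'$ on $V'$ and $H$ on $V$ with $\psi H'_t=H_t\psi$ such that, for $x\in V'(k)$, the number
\[
\mathrm{card}\{z\in V'(k)\mid \psi(z)=\psi(x),\ H'_t(z)=H'_t(x)\}
\]
depends only on $(t,\tau'(x))$. Its level sets in $I\times\Sigma'$ are piecewise affine.
\end{thm}

\subsection{Points outside the rays}

When $\dim V\ge2$ the rays cover only part of $V^{\an}$, and one would like a statement about all points. The literal analogue of the theorem for curves, in which membership is decided by $\tau(q)$ and the time at which $q$ starts to move, fails on surfaces (Proposition \ref{noradius}). What remains to ask is whether a closed definable set is star-shaped around the skeleton, that is, whether $H_t(X)\subset X$ for all $t$.

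\begin{thm}\label{star}
\begin{enumerate}
\item If $\dim V\le2$, the flow in Theorem \ref{main} can be chosen so that $H_t(X)\subset X$ for all $t$. In particular, $X$ admits a strong deformation retraction onto the piecewise affine set $X\cap\Sigma$.
\item Suppose that $k$ has residue characteristic $p>0$, and let $V=(\PP^1)^3$. There is a closed path connected definable set $X\subset V^{\an}$ such that every definable homotopy onto a skeleton has $H_t(X)\not\subset X$ for some $t$.
\end{enumerate}
\end{thm}

Thus the restriction to rays in Theorem \ref{main} cannot be removed in general. We do not know whether (1) extends to dimension at least $3$ in residue characteristic zero.

\subsection{The construction}

The times at which a ray meets a set form a definable invariant of its starting point. By \cite{HL}, this invariant is constant along the fibres of a second retraction. However, the second retraction has different rays. For curves, \cite{W2} gets around this by taking it to be a cut-off of the first.

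In general we construct the retraction afresh. We follow the first three steps of Hrushovski and Loeser: an inflation, a homotopy along a fibration in curves, and the lift of a homotopy of the base through an embedding as in \cite[Theorems 6.4.2 and 6.4.4]{HL}. Two points are new. We prove radiality by induction for generic points of balls as well as for simple points. We also arrange that later steps preserve invariance under inflation. This gives the rule $H_sH_t=H_{\max(s,t)}$ and removes the need for their fourth, tropical, homotopy.

\subsection{Notation}

We work in a large saturated model $\UU\supset K$ of ACVF, with valuation ring $\OO$. The value group $\Gamma$ is written multiplicatively, and $\Gamma_0=\Gamma\cup\{0\}$. Unless parameters are indicated, \emph{definable} means $k$-definable. For subsets of $\wh V$ it means relatively definable, and for maps it means pro-definable. Definable sets and functions in $\Gamma_0^m$ are called \emph{piecewise affine}, since they are so in logarithmic coordinates. Such functions need not be continuous. For a finite set $S$ of functions we put $|S(q)|=(|g(q)|)_{g\in S}$.

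\section{Definable subsets of $\wh V$}

\subsection{Definable sets}

Recall that $\wh V$ is the space of stably dominated types on $V$. The points of $V=V(\UU)\subset\wh V$ are called \emph{simple}. A \emph{realization} of $q\in\wh V$ means a realization of $q|M$, where $M$ is a small model over which all the objects at hand are defined. We use the following facts.

\begin{itemize}
\item[(F1)] Let $V$ be affine and $F\supset k$ a subfield. By quantifier elimination, an $F$-definable subset of $V\times\Gamma_0^m$ is the preimage of an $F$-definable set under $(y,\gamma)\mapsto(|S(y)|,\gamma)$, for a finite $S\subset F[V]$. Moreover $\Gamma$ is stably embedded, and the members of a definable family of subsets of $\Gamma_0^m$ have codes in some $\Gamma_0^{m'}$ depending definably on the parameter \cite{HHM1}.

\item[(F2)] Let $V$ be affine, and let $J_D(q)$ be the seminorm $g\mapsto|g(q)|$ on functions of degree at most $D$. It has the form $\max_i|\ell_i|$ for a bounded number of linear forms $\ell_i$. The sets $J_D(\wh V)$ are definable and $\wh V$ is their inverse limit \cite[Chapters 3 and 5]{HL}. Hence a definable subset of $\wh V$ is a union of fibres of some $J_D$. Also, a non-empty $K$-definable subset of $\wh V^{\,l}\times\Gamma_0^m$ has a $K$-point. We refer to this as \emph{transfer}.

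\item[(F3)] A map $h:Z\to\wh W$, definable with parameters, has a \emph{canonical extension} $\wh Z\to\wh W$, which we also write $h$. It is characterized by $|g(h(q))|=|g(h(y))|$ for realizations $y$ of $q$, and is compatible with composition \cite[\S 3.8]{HL}. Consequently, if $\X\subset\wh W$ is closed and $h(y)\in\X$ for the realizations $y$ of $q$, then $h(q)\in\X$.

\item[(F4)] If $F$ is a model and $\gamma$ is a tuple in $\Gamma$, then $\acl(F\gamma)=\dcl(F\gamma)$ \cite[Lemma 3.4.12]{HHM1}. Let $A=\acl(A)$. Every type over $A$ has an $A$-invariant global extension \cite[Corollary 8.16]{HHM2}. An $A$-definable stably dominated type is generically stable. It is therefore the only $A$-invariant extension of its restriction to $A$, and it commutes with every invariant type \cite[\S 2.2]{Si}.
\end{itemize}

For $V$ affine, we say that $q'$ \emph{dominates} $q$, and write $q\le q'$, if $|g(q)|\le|g(q')|$ for all $g\in\UU[V]$. If $\sigma$ is an automorphism of finite order and $q\le\sigma q$, then $q\le\sigma q\le\sigma^2q\le\cdots$ forces $q=\sigma q$.

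\subsection{Homotopies on $\wh V$}

Let $I$ be obtained by gluing finitely many copies of $[0,1]\subset\Gamma_0$ end to end. We write $0$ and $e$ for its end points.

\begin{defi}\label{flow}
A \emph{definable homotopy} on $V$ is a definable map $H:I\times V\to\wh V$ with $H_0=\mathrm{id}$ such that
\begin{enumerate}
\item its canonical extension is continuous on $I(K)\times V_K^{\an}$;
\item on simple points, $\tau:=H_e$ factors through a definable map $V\to\Gamma_0^N$.
\end{enumerate}
It is a \emph{flow} if moreover $H_sH_t=H_{\max(s,t)}$ on $\wh V$.
\end{defi}

Every $k$-definable deformation retraction onto a $\Gamma$-internal set, in the sense of \cite{HL}, is a definable homotopy. By (2), $\tau(q)=\tau(y)$ for realizations $y$ of $q$. So the set $\Sigma:=\tau(\wh V)$ equals $\tau(V)$.

Suppose that $V$ is projective. By (F1), $\pi(H_tq)$ depends only on $t$ and $\pi(q)$. Since $\pi$ is a surjection of compact spaces, $H$ induces a homotopy on $V^{\an}$. Again by (F1), $\tau(q)$ depends only on a finite tuple $\theta(q)$ of functions of the form $|g|/\max_i|X_i|^{\deg g}$, where $g$ is a form in the homogeneous coordinates $X_i$. If $H$ is a flow, $\theta$ is therefore injective on $\Sigma$. It identifies both $\Sigma(K)$ and $\pi(\Sigma(K))$ homeomorphically with the piecewise affine set $\theta\tau(V(K))$. Our flows on quasi-projective varieties will be restrictions of flows on projective ones, so they have the same properties.

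\subsection{Polydiscs and covers}

For $\xi\in\wh{\A^n}$ and $\rho\in\Gamma_0^n$, let $\eta(\xi,\rho)$ be the type obtained by adding to $\xi$ a generic element of the closed polydisc of polyradius $\rho$. If $\partial^\alpha$ denote the Hasse derivatives, then
\begin{equation}\label{eta}
|F(\eta(\xi,\rho))|=\max_\alpha|\partial^\alpha F(\xi)|\,\rho^\alpha ,\qquad F\in\UU[T_1,\dots,T_n].
\end{equation}
We have $\eta(\eta(\xi,\rho),\rho')=\eta(\xi,\rho\vee\rho')$, where $\vee$ is the coordinatewise maximum. We write $\eps$ for the polyradius $(\eps,\dots,\eps)$, and $re_i$ for the polyradius with $i$-th entry $r$ and other entries $0$.

We call $\xi$ \emph{$\eps$-thick} if $\eta(\xi,\eps)=\xi$. This notion is invariant under $\mathrm{GL}_n(k^\circ)$. No non-zero polynomial vanishes at an $\eps$-thick point if $\eps>0$. Let $\varpi:\A^n\to\A^{n-1}$ forget the last coordinate.

\begin{lem}\label{finite}
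Fix $v\in\wh{\A^{n-1}}$, $r\in\Gamma$ and $F\in\UU[T]$. Let $\xi$ run over the points above $v$ such that $|F(\xi)|\le|\partial_n^iF(\xi)|r^i\ne0$ for some $i\ge1$. Then $\eta(\xi,re_n)$ takes at most $\deg F$ values.
\end{lem}

\begin{proof}
Take finitely many such $\xi_j$, defined over a model $M$. Fix a realization $u$ of $v$ and extend it to realizations $(u,z_j)$ of the $\xi_j$. By the Newton polygon, $F(u,\cdot)$ is non-zero and has a root in the closed disc $D(z_j,r)$. This disc and $u$ determine $\eta(\xi_j,re_n)|M$. So distinct values give disjoint discs.
\end{proof}

A \emph{cover} $f:Y\to\A^n$ is the normalization of $\A^n$ in $E(T_1)$, where $E$ is a finite normal extension of $k(\PP^{n-1})$. The ring $k[Y]$ is graded, and $f^{-1}(0)$ is a single point $0$. The quotient $\PP Y=(Y\smallsetminus0)/\mathbb G_m$ is the normalization of $\PP^{n-1}$ in $E$. The group $G=\mathrm{Aut}(E/k(\PP^{n-1}))$ preserves the grading. It acts transitively on the fibres of $\wh Y\to\wh{\A^n}$, whose elements we call \emph{lifts}. In particular, two lifts of one point are equal if one dominates the other. We define $J_D$ using a $G$-stable set of generators. A point of $\wh Y$ is $\eps$-thick if its image is.

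For $q\in\wh Y$, let $q^\circ$ be the product of $q$ with a generic element of $\OO^\times$. Then $|g(q^\circ)|=\max_i|g_i(q)|$, where the $g_i$ are the homogeneous parts of $g$. Let $\St(q)\subset G$ be the stabilizer of $q^\circ$. For $q\neq0$, it is the stabilizer of the image of $q$ in $\wh{\PP Y}$. We call a map \emph{invariant} if it is invariant under $\OO^\times$. Applying (F1) to a generic multiple of $y$ gives the following.

\begin{itemize}
\item[(F5)] An invariant definable function of $(y,\gamma)\in Y\times\Gamma_0^m$, with values in $\Gamma_0^l$, is a definable function of $\gamma$ and $|S(y)|$, for a finite set $S$ of \emph{homogeneous} elements of $k[Y]$.
\end{itemize}

The next lemma is close to finiteness results of Ducros \cite{Du} and of \cite[Chapter 8]{HL}.

\begin{lem}\label{separate}
Consider the pairs $(\iota,q)$, where $\iota:\A^d\to\A^n$ is an injective affine map over $\UU$ and $q$ is a lift of the image under $\iota$ of the generic type of $\OO^d$. There is $D$ such that $(\iota,q)\mapsto(\iota,J_D(q))$ is a bijection onto a definable set.
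\end{lem}

\begin{proof}
Let $\iota$ be defined over a model $M$. Let $L=M(\A^d)$ with the Gauss valuation, and let $\mathcal E$ be the reduced quotient of $M[Y]\otimes_{M[T]}L$. The lifts $q_i$ correspond to the extensions of the valuation to the factors of $\mathcal E$. Let $\widetilde L_i$ be their residue fields. The field $L$ is defectless \cite{Ku} and has divisible value group, so $\sum_i[\widetilde L_i:\widetilde L]=\dim_L\mathcal E$.

For a tuple $g$ in $M[Y]$, consider the residues of those tuples $(s,g(y))$ with $f(y)=\iota(s)$ whose entries lie in $\OO$. They form a constructible set over the residue field. Its irreducible components dominating $\A^d$ are the loci of the residues of $(s,g)$ at those $q_i$ where $|g|\le1$. The sum of their degrees over $\A^d$ is thus at most $\dim_L\mathcal E$. If equality holds, then $|g|\le 1$ at every $q_i$, and distinct $q_i$ give distinct components.

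By the approximation theorem there is a tuple $g$ whose residues span $\prod_i\widetilde L_i$ over $\widetilde L$. Here denominators are cleared by a polynomial of Gauss norm $1$. For this $g$, equality holds. Geometric components and their degrees vary constructibly in families, so equality is a definable condition on $(\iota,g)$ when the length and degree of $g$ are bounded. By compactness, one bound suffices for all $\iota$. The components then have equations of bounded degree, and lifts of these equations separate the $q_i$. This proves injectivity.

The image is type-definable, and its fibre over each $\iota$ is a single $G$-orbit. So its complement is also type-definable, and it is definable.
\end{proof}

Lemma \ref{separate} applies to the lifts of $\eta(x,\rho)$ for $x$ simple. It also applies to the lifts of $\eta(x,\rho)^\circ$, which is the generic type of a finitely generated $\OO$-module.

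\subsection{Lifting polydiscs}

Let $P\in k[T]$ be non-zero and homogeneous. A pair $(q,\rho)\in\wh Y\times\Gamma_0^n$ is \emph{$P$-admissible} if
\[
\rho=0\qquad\text{or}\qquad |P(\eta(fq,\rho))|=|P(q)|\ne0 .
\]
A $P$-admissible pair is admissible for every divisor of $P$, and stays admissible when $\rho$ decreases. We write $\mathrm N:k[Y]\to k[T]$ for the norm.

\begin{prop}\label{lift}
There is a non-zero homogeneous $P_0\in k[T]$ such that, for every $P_0$-admissible pair $(y,\rho)$ with $y$ simple, exactly one lift $b(y,\rho)$ of $\eta(fy,\rho)$ dominates $y$. The map $b$ is definable. Its canonical extension to all $P_0$-admissible pairs has the following properties.
\begin{enumerate}
\item $b(q,\rho)$ is a lift of $\eta(fq,\rho)$ and dominates $q$. Hence $b(q,\rho)=q$ if and only if $\eta(fq,\rho)=fq$.
\item $b$ commutes with $G$, and $b(cq,|c|\rho)=c\,b(q,\rho)$ for $c\in\UU^\times$. Also $b(b(q,\rho),\rho')=b(q,\rho\vee\rho')$ whenever the right side is defined.
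\item If $g\ne0$ is homogeneous and $(q,\rho)$ is also $\mathrm N(g)$-admissible, then $|g(b(q,\rho))|=|g(q)|$.
\item $b$ is continuous on $K$-points.
\end{enumerate}
\end{prop}

\begin{proof}
Let $x=f(y)$ and let $q$ be a lift of $\eta(x,\rho)$. For $g\in\UU[Y]$, a power of $\prod_{\sigma\in G}(Z-\sigma g)$ is a monic polynomial in $Z$ with coefficients in $\UU[T]$. These coefficients are at least as large at $\eta(x,\rho)$ as at $x$. Hence
\begin{equation}\label{max}
|g(y)|\le\max_{\sigma}|g(\sigma q)|.
\end{equation}
Say that $y$ is \emph{attached} to $q$ if some $h\in\UU[Y]$ satisfies $|h(y)|=|h(q)|=1$ and $|h(q')|<1$ for all the other lifts $q'$. In that case no $q'$ dominates $y$. Moreover $y\le q$. For data defined over $K$, this follows by applying \eqref{max} to $gh^m$ and letting $m\to\infty$. For $g$ and $h$ of bounded degree the assertion is first order, by Lemma \ref{separate}, so it holds over $\UU$.

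Suppose that $(y,\rho)$ is $P$-admissible for every $P$. We claim that $y$ is attached to some lift. We may multiply $y$ by a generic element of $\OO^\times$. Then $|F(x)|=|F(\eta(x,\rho))|$ for all $F\in k[T]$. By (F1), some automorphism of $\UU$ over $k\rho$ sends a realization of $\eta(x,\rho)$ to $x$. It fixes the polydisc, so $x$ itself realizes $\eta(x,\rho)$ over some model $M$. Then $y$ realizes a lift $q$ over $M$, and the approximation theorem provides $h\in M[Y]$. This proves the claim.

By compactness there is $P_0$ such that, for every $P_0$-admissible $(y,\rho)$, the point $y$ is attached to a lift by some $h$ of bounded degree. This gives the existence, uniqueness and definability of $b$.

Properties (1) and (2) follow on simple points from the characterization of $b$, and they pass to the canonical extension. For (3), none of the $|\sigma g|$ decreases from $q$ to $b(q,\rho)$. If $\rho\neq0$, their product is unchanged and non-zero, so each is unchanged.

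We prove (4) by uniqueness of path lifting, as in \cite[Lemma 10.1.1]{HL}. Put $\gamma(t)=b(q,t\rho)$ for $t\in[0,1]$. If $q$ is simple, the graph of $\gamma$ is closed, because domination is a closed condition. As $f$ is proper, $\gamma$ is continuous. For general $q$, we apply this over a maximally complete algebraically closed real-valued extension of $K$ containing a realization of $q|K$, and project to $Y_K^{\an}$.

By (2), the stabilizer of $\gamma(t)$ increases with $t$. Let $\gamma'$ be a continuous lift of $f\gamma$ that agrees with $\gamma$ at $t_0$. For $t$ slightly larger than $t_0$, we have $\gamma'(t)=\sigma\gamma(t)$ for some $\sigma$ fixing $\gamma(t_0)$, and so $\gamma'(t)=\gamma(t)$. Thus $\gamma$ is the only continuous lift of $f\gamma$ starting at $q$.

Now let $(q_i,\rho_i)\to(q,\rho)$ be a universal net of admissible pairs, with paths $\gamma_i$. By properness, $\gamma'(t)=\lim\gamma_i(t)$ exists and lifts $f\gamma(t)$. Let $O$ be a neighbourhood of $\gamma'(t_0)$ whose boundary contains no lift of $f\gamma(t_0)$. The set $f(\partial O)$ is closed and $\eta$ is continuous. So there is an interval $J$ around $t_0$ such that, eventually, $\gamma_i(J)$ misses $\partial O$ and therefore lies in $O$. Hence $\gamma'(J)\subset\overline O$. It follows that $\gamma'$ is continuous, so $\gamma'=\gamma$. Taking $t=1$ gives (4).
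\end{proof}

Let $\B_\rho=\B_\rho(Y)$ be the set of lifts of the points $\eta(x,\rho)$ with $x$ simple. Thus $\B_0=Y$.

\begin{lem}\label{key}
Let $\phi:\wh Y\to\Gamma_0^m$ be definable and invariant. There is a finite set $S\subset k[Y]$ of homogeneous elements such that, for $\rho\in\Gamma^n\cup\{0\}$ and $q\in\B_\rho$, the pair $(\phi(q),\St(q))$ is a definable function of $\rho$ and $|S(q)|$.
\end{lem}

\begin{proof}
The function $(y,\rho)\mapsto(\phi,\St)(b(y,\rho))$ is invariant, and it is definable by Lemma \ref{separate}. Let $S$ be given by (F5). If $q\in\B_\rho$, then $(q,\rho)$ is $P_0$-admissible. For a realization $y$ of $q$, the point $b(y,\rho)$ is one of the finitely many lifts of $fq$. It is therefore independent of $y$, and equals $b(q,\rho)=q$. Finally $|S(y)|=|S(q)|$.
\end{proof}

\section{Radiality}

\subsection{Radiality on covers}

\begin{prop}\label{cone}
Let $f:Y\to\A^n$ be a cover, $S$ a finite set of homogeneous elements of $k[Y]$, and $\phi:\wh Y\to\Gamma_0^m$ an invariant definable function. There is a flow $H$ on $Y$, commuting with $G$ and $\mathbb G_m$, with the following properties.
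\begin{itemize}
\item[(a)] $H$ preserves $|S|$, and $\tau(q)$ depends only on the absolute values at $q$ of finitely many homogeneous elements of $k[Y]$.
\item[(b)] If $q$ is $\eps$-thick, then so is $H_tq$.
\item[(c)] For $\eps\in\Gamma_0$ and $q\in\B_\eps$, the pair $(\phi,\St)(H_tq)$ is definable in $(t,\eps,q)$ and depends only on $(t,\eps,\tau q)$.
\end{itemize}
\end{prop}

\begin{proof}
We use induction on $n$. If $n=1$, then $Y=\A^1$ and we take $H_tq=\eta(q,t|T_1(q)|)$. Properties (a) and (b) are clear. Property (c) holds because two closed discs with the same radius and the same value of $|T_1|$ are conjugate under $\OO^\times$.

Let $n\ge2$. We discard zero functions from all the finite sets below. The polynomials $P$ and $Q$ of Steps 1 and 2 are subject only to divisibility conditions, a freedom that we use in \S\ref{surfaces}.

\smallskip
\noindent\emph{Step 1: inflation.}
Let $S_1$ be the union of $S$ and the set given by Lemma \ref{key}. Let $P$ be a non-constant homogeneous multiple of $P_0$ and of the $\mathrm N(g)$ for $g\in S_1$. Let $\delta_1(q)$ be the largest $\eps$ for which $(q,\eps)$ is $P$-admissible. It is $0$ if $P(q)=0$, and otherwise
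\[
\delta_1(q)=\min_{\alpha\ne0}\bigl(|P(q)|/|\partial^\alpha P(q)|\bigr)^{1/|\alpha|}.
\]
Some $\partial^\alpha P$ is a non-zero constant, so $\delta_1$ is continuous, including at the zeros of $P$. Put
\[
H^1_t(q)=b(q,t\delta_1(q)),\qquad t\in[0,1].
\]
This preserves $\delta_1$, by the definition of $\delta_1$. By Proposition \ref{lift} it is continuous, it satisfies $H^1_sH^1_t=H^1_{\max(s,t)}$, and it preserves $|S_1|$ and $\eps$-thickness. Its final image is
\[
R_1=\{q\mid q\text{ is $\delta_1(q)$-thick}\},
\]
and $R_1(K)$ is closed.

\smallskip
\noindent\emph{Step 2: the fibres.}
After a change of coordinates in $\mathrm{GL}_n(k^\circ)$ and a rescaling of $P$, we may assume that $P=T_n^{\deg P}+\cdots$. This does not affect $\delta_1$, $R_1$ or the sets $\B_\eps$. From now on $b$ and $P_0$ refer to the new coordinates.

Let $S_2$ consist of $S_1$, the $\partial^\alpha P$, and the set given by Lemma \ref{key} in the new coordinates. Let $Q$ be a non-zero homogeneous multiple of $T_1P_0P$ and of the $\mathrm N(g)$ for $g\in S_2$. Put
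\[
\Omega=\{Q\ne0\}\cup\{P=0\}\subset Y.
\]
We have $R_1\subset\wh\Omega$, because a point of $R_1$ with $P\ne0$ is $\eps$-thick for some $\eps>0$.

For $q\in\wh\Omega$, let $\delta_2(q)$ be the largest $r$ for which $(q,re_n)$ is $Q$-admissible. Where $Q\ne0$, it equals $\min_{i\ge1}(|Q|/|\partial_n^iQ|)^{1/i}$. At a simple point above $(u,z)$ with $Q\neq0$, this is the distance from $z$ to the nearest root of $Q(u,\cdot)$. As $P$ is monic and divides $Q$, we get $\delta_2\le|P|^{1/\deg P}$. So $\delta_2$ is continuous on $\wh\Omega(K)$. Put
\[
H^2_t(q)=b(q,t\delta_2(q)e_n),\qquad \kappa=H^2_1,\qquad R=\kappa(\wh\Omega).
\]
As in Step 1, $H^2$ is continuous and satisfies $H^2_sH^2_t=H^2_{\max(s,t)}$. It preserves $\delta_2$, $|S_2|$ and $\eps$-thickness. In particular it preserves $\delta_1$, and hence $R_1$. It retracts $R_1$ onto $R_2:=R_1\cap R$, and $R_2(K)$ is closed.

\smallskip
\noindent\emph{Step 3: coordinates on $R$.}
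Let $U=\A^{n-1}$. For $u\in U$, let $\Sigma_u=\kappa(\Omega_u)\subset\wh{Y_u}$. Given a cover $U'\to U$ with group $G'$, put $Y'=Y\times_UU'$ and let $\pr:Y'\to Y$ be the projection. We claim that there are such a cover and a finite $G\times G'$-stable set $S_3$ of homogeneous elements of $k[Y']$ for which $|S_3|$ is injective on $\Sigma_u\times\{u'\}$, for all $u$ and all $u'$ above $u$.

For given $(U',S_3)$, the set of $u$ with this property is $\mathbb G_m$-stable, and it is definable by Lemma \ref{separate}. These sets form a directed family. By compactness it suffices to treat a single $u$. As $T_1$ divides $Q$, the set $\Sigma_0$ is one point. So we may assume that some coordinate $u_i$ equals $1$.

Let $F=k(u)^{\mathrm{alg}}$. Each point of $\Sigma_u$ is a lift of some $\eta((u,z),re_n)$ with $z\in F$. By (F4), it is definable over $F\cup\{r\}$. By (F4) and (F1), any two points of $\Sigma_u$ are therefore separated by some $|g|$ with $g\in F[Y]$. By compactness, finitely many $g$ suffice.

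After multiplying these $g$ by a non-zero element of $k[u]$, their coefficients are roots of monic polynomials over $k[u]$. Lift these polynomials to $k[U]$ and homogenize them using $T_i$. Their roots become homogeneous functions on a suitable cover $U'$. Homogenizing the $g$ in the same way, and taking their orbits, proves the claim.

Enlarge $S_3$ so that it contains $S_2$, $T_n$ and all the $\partial^\alpha Q$. Let
\[
\lambda:\wh{Y'}\to\wh{U'}\times\Gamma_0^{S_3}
\]
be given by the projection and $|S_3|$. It is equivariant for $G\times G'\times\mathbb G_m$. It is proper on $K$-points, because $Y'$ is finite over $U'\times\A^1$.

On $\Omega'=\pr^{-1}(\Omega)$, put $\kappa'(y,u')=(\kappa(y),u')$. Since $q'\le\kappa'(q')$, the fixed set of $\kappa'$ in $\wh{\Omega'}$ is $R':=\pr^{-1}(R)$. Consider the definable set
\[
W=\lambda\kappa'(\Omega')\subset U'\times\Gamma_0^{S_3}.
\]
By the claim, there is a definable map $\mu:W\to\wh{Y'}$ with $\lambda\mu=\mathrm{id}$, $\mu\lambda\kappa'=\kappa'$ and $\kappa'\mu=\mu$. These identities pass to canonical extensions. So $\lambda:R'\to\wh W$ is a bijection with inverse $\mu$.

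\smallskip
\noindent\emph{Step 4: the base.}
For $v\in\wh{U'}$, let $\phi'(v)$ be a code, as in (F1), for the partial function $\gamma\mapsto\phi(\pr\mu(v,\gamma))$. Then $\phi'$ is definable and invariant. Apply the induction hypothesis to $U'$, to $\phi'$, and to a set of homogeneous functions that determines $W$ as in (F5). We get a flow $H'$ on $U'$, with final map $\tau'$, such that $H'_t\times\mathrm{id}$ preserves $\wh W$.

The maps $\mu\circ(H'_t\times\mathrm{id})\circ\lambda$ on $R'$ commute with $G\times G'\times\mathbb G_m$. They descend to maps $H^3_t:R\to R$, which satisfy $H^3_sH^3_t=H^3_{\max(s,t)}$. These maps preserve $|S_2|$ and the $|\partial^\alpha Q|$, hence also $\delta_1$ and $\delta_2$.

We show that they preserve $\eps$-thickness. Let $q\in R$ be $\eps$-thick, with $\eps>0$. Put $\xi=f(H^3_tq)$, $r=\delta_2(q)$, and $\xi_s=\eta(\xi,s)$ for $s\le\eps$. By (b) for $H'$, the point $\varpi(\xi)$ is $\eps$-thick, so all the $\xi_s$ lie above it. The inequalities $|\partial^\alpha Q|\eps^{|\alpha|}\le|Q|$ hold at $q$, hence at $\xi$. So for a suitable $i\ge1$,
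\[
0\neq|Q(\xi_s)|=|Q(\xi)|=|\partial^i_nQ(\xi)|r^i\le|\partial_n^iQ(\xi_s)|r^i .
\]
Moreover $\eta(\xi_s,re_n)=\xi_s$, because $H^3_tq\in R$. By Lemma \ref{finite}, there are only finitely many distinct $\xi_s$. By \eqref{eta}, a function $s\mapsto|F(\xi_s)|$ that takes finitely many values is constant. Hence $\xi_\eps=\xi$, as required.

It follows that $H^3$ preserves $R_2$. The restriction of $\lambda$ to the closed set $\pr^{-1}(R_2)(K)$ is injective and proper, so it is a homeomorphism onto its image. Therefore $\mu\circ(H'_t\times\mathrm{id})\circ\lambda$ is continuous on this set, jointly with $t$. As $\pr$ is proper and surjective, $H^3$ is continuous on $R_2(K)$.

\smallskip
\noindent\emph{Step 5: conclusion.}
Let $H$ be the concatenation of $H^1_t$, $H^2_tH^1_1$ and $H^3_t\kappa H^1_1$. It is continuous and equivariant. It is built from canonical extensions, so it is the canonical extension of its restriction to $Y$. Each stage stays within the fixed set of the earlier stages, which gives $H_sH_t=H_{\max(s,t)}$. We have already proved (b) and the first part of (a).

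For $q\in\wh Y$, choose $q'\in R'$ above $\kappa H^1_1q$ and write $\lambda(q')=(v,\gamma)$. During the third stage,
\begin{equation}\label{third}
H_tq=\pr\mu(H'_tv,\gamma).
\end{equation}
By induction, $\tau'v$ is determined by $|S'(v)|$ for a finite homogeneous set $S'$. So $\tau q$ is determined by the lexicographically least of the tuples $(|S'(v)|,\gamma)$, taken over the choices of $q'$. This is an invariant definable function of $q$. Applying (F5) to it on simple points completes the proof of (a), and shows that $H$ is a flow.

It remains to prove (c). Let $q\in\B_\eps$, and put $\eps_1=\max(\eps,\delta_1(q))$. Note that $\delta_1(q)=\delta_1(\tau q)$.

In the first stage, $H_tq\in\B_\rho$ with $\rho=\max(\eps,t\delta_1(\tau q))$, and $|S_1(H_tq)|=|S_1(\tau q)|$. In the second stage, $H_tq\in\B_\rho$ with
\[
\rho=\bigl(\eps_1,\dots,\eps_1,\max(\eps_1,t\delta_2(\tau q))\bigr),
\]
and $|S_2(H_tq)|=|S_2(\tau q)|$. Here $\rho=0$ if $\eps_1=0$, since then $P(q)=0$. In both stages, Lemma \ref{key} gives (c).

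In the third stage we have $v\in\B_{\eps_1}(U')$. The point $\tau q$ determines $(\tau'v,\gamma)$ up to the action of $G'$, which amounts to changing $q'$. So it suffices to show that $(\phi,\St)(H_tq)$ depends only on $(t,\eps_1,\tau'v,\gamma)$. By \eqref{third}, $\phi(H_tq)$ is a definable function of $\phi'(H'_tv)$ and $\gamma$. Also $(H_tq)^\circ=\pr\mu((H'_tv)^\circ,\gamma)$. Hence $\sigma\in\St(H_tq)$ if and only if $(\sigma,\sigma')$ fixes $\gamma$ for some $\sigma'\in\St(H'_tv)$. We conclude by (c) for $H'$.
\end{proof}

\subsection{Radiality on varieties}

\begin{thm}\label{radial}
Let $V$ be a quasi-projective $k$-variety and let $\phi:\wh V\to\Gamma_0^m$ be definable. There are a flow $H$ on $V$, with skeleton $\Sigma$, and a piecewise affine function $\Phi:I\times\Sigma\to\Gamma_0^m$ such that
\[
\phi(H_tx)=\Phi(t,\tau x)\qquad\text{for all $t\in I$ and all simple points $x\in V$.}
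\]
\end{thm}

\begin{proof}
Fix $d\ge\dim V$. Embed $V$ as a locally closed subset of a projective variety $\overline V$ of pure dimension $d$, and extend $\phi$ by a constant. Choose a finite morphism $\overline V\to\PP^d$. Choose a cover $Y\to\A^{d+1}$ whose field $E$ contains the function fields of the components of $\overline V$.

Let $\mathcal N$ be the finite set of $\PP^d$-morphisms $\PP Y\to\overline V$. We regard them as maps on $Y\smallsetminus0$. Their images cover $\overline V$. For $q\in\wh Y\smallsetminus0$ and $\nu,\nu'\in\mathcal N$, we have
\begin{equation}\label{equal}
\nu q=\nu'q\iff q\text{ lies on }\{\nu=\nu'\sigma\}\text{ for some }\sigma\in\St(q).
\end{equation}
Indeed, if $\nu q=\nu'q$, the image of $q$ in $\wh{\PP Y}$ has realizations $y,y'$ with $\nu y=\nu'y'$, and then $y'=\sigma y$ for some $\sigma\in G$. The converse is clear.

Apply Proposition \ref{cone} to the tuple $(\phi\nu)_{\nu\in\mathcal N}$, extended arbitrarily at $0$. Take for $S$ the coordinates $T_i$, together with homogeneous equations for the closed sets $\{\nu=\nu'\}$ and for the preimages of the closure and the boundary of $V$. Call the resulting flow $H^Y$, and put
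\[
H_t(\nu y)=\nu(H^Y_ty).
\]
This is well defined. Indeed, if $\nu y=\nu'y'$, then $y'=c\sigma y$ for some $c\in\UU^\times$ and $\sigma\in G$. So $y$ lies on $\{\nu=\nu'\sigma\}$, and hence so does $H^Y_ty$.

The same formula holds for the canonical extensions. Write $\|y\|=\max_i|T_i(y)|$. The space $\overline V_K^{\an}$ is a quotient of finitely many copies of the compact $H^Y$-stable set $\{\|y\|=1\}$, so $H$ is continuous. By (a), $\tau(x)$ is determined by the finite set of pairs $(\nu,|S'(y)|)$ with $\nu y=x$ and $\|y\|=1$, for a suitable homogeneous set $S'$. Thus $H$ is a flow on $\overline V$, and it restricts to $V$.

We claim that
\begin{equation}\label{fibres}
\text{if $\tau x_1=\tau x_2$, then $x_i=\nu y_i$ for some $\nu,y_1,y_2$ with $\tau^Yy_1=\tau^Yy_2$.}
\end{equation}
Write $x_1=\nu y_1$ and $x_2=\nu'y_2$ with $\|y_i\|=1$. We may replace $(\nu',y_2)$ by $(\nu'\sigma,\sigma^{-1}y_2)$ for any $\sigma\in G$. The points $\tau^Yy_i$ have the same image in $\wh{\PP^d}$, so we can arrange that they have the same image in $\wh{\PP Y}$. By \eqref{equal}, we can arrange in addition that this image lies on $\{\nu=\nu'\}$. Then $y_2$ lies on $\{\nu=\nu'\}$, because $H^Y$ preserves $|S|$. Finally, each homogeneous function has the same absolute value at the two points $\tau^Yy_i$. These points are therefore equal, by (a).

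By \eqref{fibres} and property (c) with $\eps=0$, the definable function $\phi(H_tx)$ depends only on $(t,\tau x)$. As $\Sigma=\tau(V)$, it defines a piecewise affine function on $I\times\Sigma$.
\end{proof}

\subsection{Backward branching index}

\begin{proof}[Proof of Theorem \ref{morphism}]
Choose a finite surjective morphism $V\to\PP^d$. Run the preceding construction for $V'$ and $V$ with one cover $Y$ and one flow $H^Y$, including in $S$ the equations needed for both varieties. The resulting flows satisfy $\psi H'_t=H_t\psi$.

Let $x=\nu y\in V'$. Every point of $V'$ with the same image in $\PP^d$ has the form $\nu'y$. Whether $\nu'y=\nu''y$, and whether $\psi\nu'y=\psi\nu y$, is determined by $|S(y)|$, hence by $\tau^Yy$. By \eqref{equal}, whether $H'_t(\nu'y)=H'_t(\nu y)$ is determined by $|S(y)|$ and $\St(H^Y_ty)$. By (c) and \eqref{fibres}, the number in the theorem, computed in $\wh{V'}$, is a definable function of $(t,\tau'x)$.

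For $z\in V'(k)$ and $t$ real, the type $H'_tz$ is definable over $k\cup\{t\}$. By (F4) and (F1), two such types are equal if their images under $\pi$ are. So the number is the same when computed in $V'^{\an}$.
\end{proof}

\subsection{Closed definable sets}

\begin{lem}\label{descent}
Let $\X\subset\wh V$ be closed and definable. Let $\xi\in\wh V$ be definable over $k\gamma$, for a finite tuple $\gamma$ in $\Gamma(K)$. If $\pi(\xi)\in\pi(\X(K))$, then $\xi\in\X$.
\end{lem}

\begin{proof}
Let $q\in\X(K)$ satisfy $\pi(q)=\pi(\xi)$, and put $A=\dcl(k\gamma)=\acl(k\gamma)$. By (F1), $q|A=\xi|A$. Suppose that $\xi\notin\X$. Then there is a set $O_c\subset V$, definable with a parameter $c$, such that $\xi\in\wh{O_c}$ and $\wh{O_c}\cap\X=\emptyset$. The same holds for every $A$-conjugate of $c$.

Let $\mathfrak r$ be an $A$-invariant extension of $\mathrm{tp}(c/A)$. Take $y\models q|K$ and $c'\models\mathfrak r|Ky$. Likewise take $y_1\models\xi|K$ and $c_1\models\mathfrak r|Ky_1$. Then $(y,c')$ and $(y_1,c_1)$ have the same type over $A$. By (F4), $y\models q|Kc'$ and $y_1\models\xi|Kc_1$. Hence $y_1\in O_{c_1}$, so $y\in O_{c'}$, and so $q\in\wh{O_{c'}}$. This contradicts $q\in\X$.
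\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Write $X=\pi(\X(K))$ and apply Theorem \ref{radial} to the characteristic function of $\X$. Let $x$ be simple, and suppose that $H_sx\in\X$ and $t\ge s$. Every realization $y$ of $H_tx$ satisfies $\tau y=\tau x$, and so $H_sy\in\X$. By (F3),
\[
H_tx=H_s(H_tx)\in\X .
\]
Thus $\{t\mid H_tx\in\X\}$ is a final segment of $I$ that depends definably on $\tau x$ alone. It is non-empty exactly when $\tau x\in\X$. For $x\in V(K)$ its set of real points is closed, and we let $\beta(\tau x)$ be its least element.

Lemma \ref{descent} applies to the points of $\Sigma(K)$, and to $H_tx$ for $x\in V(k)$ and $t$ real. Such a point therefore lies in $\X$ if and only if its image lies in $X$. This proves the theorem.
\end{proof}

\section{Points outside the rays}

\subsection{Surfaces}\label{surfaces}

\begin{lem}\label{components}
Let $(Z_c)$ be a definable family of subsets of $\wh Y$, each a union of fibres of $J_D$. There is $N$ such that, for every $K$-point $c$ with $Z_c(K)$ compact, the set $J_D(Z_c(K))$ has at most $N$ connected components for the topology of pointwise convergence.
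\end{lem}

\begin{proof}
Let $L_c$ be the set of tuples of linear forms $(\ell_i)$ such that $\max_i|\ell_i|\in J_D(Z_c)$. By (F2), this is a definable family of subsets of an affine space. The associated semi-algebraic sets $L_c^{\an}$ have finitely many homotopy types, each that of a finite complex \cite[\S 14.2 and Theorem 14.3.1]{HL}. The formula $\max_i|\ell_i|$ defines a continuous map on $L_c^{\an}$. It sends the dense subset $L_c(K)$ onto the compact set $J_D(Z_c(K))$, which is therefore the image of $L_c^{\an}$.
\end{proof}

\begin{lem}\label{direction}
Let $Y\to\A^3$ be a cover, and let $\X\subset\wh Y\smallsetminus0$ be the preimage of a closed definable subset of $\wh{\PP Y}$. There is a non-zero homogeneous multiple $P_1$ of $P_0$ such that $b(q,re_3)\in\X$ whenever $q\in\X$ and $(q,re_3)$ is $P_1$-admissible.
\end{lem}

\begin{proof}
Write $w_s=b(w,se_3)$. If the lemma fails, compactness gives $q\in\X$ and $r>0$ such that $q_r\notin\X$ and $(q,re_3)$ is admissible for every non-zero homogeneous polynomial over $k$.

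We push $q$ forward by $y\mapsto T_1(y)^{-1}y$ and divide $r$ by $|T_1(q)|$. So we may assume that $q$ lies on $\{T_1=1\}$, where every element of $k[Y]$ agrees with a homogeneous one. By Proposition \ref{lift}(3),
\begin{equation}\label{same}
|g(q_s)|=|g(q)|\qquad\text{for all $g\in k[Y]$ and $s\le r$.}
\end{equation}
As $\X$ is closed, Proposition \ref{lift}(4) and transfer give $s$ with $0<s<r$ and $q_s\notin\X$.

Let $v=T_2(q)\in\wh{\A^1}$. It is the generic type of a closed disc, possibly of radius $0$. Put $c_1=|T_3(q)|$ and $c_2=|P_0(q)|\neq0$. Let $Z$ be the set of $w\in\X$ on $\{T_1=1\}$ such that
\[
T_2(w)=v,\qquad |T_3(w)|=c_1,\qquad |P_0(w)|=|P_0(\eta(fw,se_3))|=c_2 .
\]
It contains $q$. It belongs to a definable family with parameters $(v,s,c_1,c_2)$, because $\wh{\A^1}$ is a definable set. Let $D$ be so large that $\X$ is a union of fibres of $J_D$. We claim that the set
\[
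\Xi_D=\{J_D(w_s)\mid w\in Z,\ w_s\notin\X\}
\]
is finite.

By transfer, it suffices to bound its size uniformly when the parameters are replaced by $K$-points with $s,c_2\neq0$. Then $Z(K)$ is compact. For $\Lambda\in\Xi_D(K)$, let $C_\Lambda$ be the set of $w\in Z(K)$ with $J_D(w_s)=\Lambda$. It is closed, since $b$ is continuous.

Let $w\in C_\Lambda$. Then $w_s\notin\X$, so $w_s\ne w$. By \eqref{eta}, there are $F\in K[T]$ and $i\ge1$ with $|F(w)|<|\partial_3^iF(w)|s^i$. By Lemma \ref{finite}, the map $w\mapsto w_s$ takes finitely many values on the open subset of $Z(K)$ defined by this inequality. Being continuous, it is locally constant there. So $C_\Lambda$ is also open.

The sets $Z$ and $C_\Lambda$ are unions of fibres of some $J_{D'}$, with $D'$ independent of the parameters. The sets $J_{D'}(C_\Lambda)$ are thus disjoint non-empty open and closed subsets of $J_{D'}(Z(K))$. Lemma \ref{components} bounds their number, which proves the claim.

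Let $A$ consist of $k$, $v$, the radius of $v$, and $r,s,c_1,c_2$. By the claim, every $J_D(q_s)$ has finitely many conjugates over $A$. So $q_s$ is $\acl(A)$-definable, and so is $q_r=b(q_s,re_3)$.

By \eqref{same} and (F1), some automorphism of $\UU$ fixing $A\smallsetminus\{v\}$ sends a realization $y$ of $q_s$ to a realization $y'$ of $q_r$. It also fixes $v$, which is determined by its radius together with either $T_2(y)$ or $T_2(y')$. Hence $q_s|A=q_r|A$. By (F4), $q_r=\theta q_s$ for some $\theta\in\mathrm{Aut}(\UU/A)$.

Now $q_s\le\theta q_s\le\theta^2q_s\le\cdots$, and each $J_D(q_s)$ has a finite orbit. So $q_s=q_r$. Since $s<r$, formula \eqref{eta} gives $f(q)=f(q_r)$. Hence $q=q_r$, contradicting $q_r\notin\X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{star}(1)]
Take $d=2$ in the proof of Theorem \ref{radial}. After adding to $\X$ the stable completion of the boundary of $V$, we may assume that $\X$ is closed in the stable completion of $\overline V$. We must arrange that the flow of Proposition \ref{cone} preserves each preimage $\X_\nu=\nu^{-1}(\X)$. Their characteristic functions are among the components of $\phi$.

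In Step 1, take $P$ divisible by the polynomials of Lemma \ref{direction}, for each $\X_\nu$ and each of the three coordinate directions. The map $b(\cdot,\eps)$ is the composite of the three maps $b(\cdot,\eps e_i)$, so $H^1$ preserves $\X_\nu$. In Step 2, choose $Q$ in the same way in the new coordinates. Then $H^2$ preserves $\X_\nu$.

Now let $q=\pr\mu(v,\gamma)\in R\cap\X_\nu$. Then $v\ne0$, since $\Omega_0=\{0\}$. The image of $\mu(H'_tv,\gamma)$ in $\wh{\PP Y}$ is the canonical extension of an invariant map, so it depends on $v$ only through $v^\circ$.

We use this to reduce to the case $v\in\B_\eps(U')$. By symmetry, assume that $|T_2(v)|\le|T_1(v)|=|c|$. Let $(T_2/T_1)(v)$ be the generic type of $D(a,r)$, and put $\eps=r|c|$. Then $\eta((c,ca),\eps)^\circ$ is the image of $v^\circ$ in $\wh{\A^2}$. So we may replace $v$ by a suitable lift of $\eta((c,ca),\eps)$.

Let $b'$ be the map of Proposition \ref{lift} for $U'$. By (b), $v_t=H'_tv$ is $\eps$-thick, so $b'(v_t,\eps)=v_t$. Let $y$ be a realization of $v_t$, and put $w=b'(y,\eps)\in\B_\eps(U')$. Then $|g(w)|=|g(v_t)|$ for all $g\in k[U']$, so $\tau'w=\tau'v$. By (c) at time $0$, we have $\phi'(w)=\phi'(v)$. Hence $\pr\mu(w,\gamma)$ is defined and lies in $\X_\nu$. By (F3),
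\[
H^3_tq=\pr\mu(b'(v_t,\eps),\gamma)\in\X_\nu .
\]
Thus $H_t(\X)\subset\X$, and therefore $H_t(X)\subset X$.
\end{proof}

\subsection{Two counterexamples}

Let $H$ be a definable homotopy on $(\PP^1)^n$. For $x\in\OO^n$, consider
\[
\Delta_j(t)=|(T_j-x_j)(H_tx)|\in\Gamma_0\cup\{\infty\}.
\]
By (F1), there is a dense open subset of affine $n$-space over the residue field of $k$ such that $\tau(x)$ and the functions $\Delta_j$ are the same for all $x$ reducing into it. We call such $x$ \emph{general}. The $\Delta_j$ are continuous on $I(K)$ and vanish at $0$. Let $\zeta$ be the generic type of $\OO$.

For a flow and $q\in V^{\an}$, put $r(q)=\max\{t\mid H_tq=q\}$. This is the time at which $q$ starts to move.

\begin{prop}\label{noradius}
Let $V=(\PP^1)^2$, and let $X$ be the image of the closed definable set
\[
\X=\{q\in\wh{\OO^2}\mid T_1(q)=\zeta\text{ or }T_2(q)=\zeta\}.
\]
For every flow on $V$, there are $q\in X$ and $x\notin X$ with $\tau(q)=\tau(x)$ and $r(q)=r(x)$.
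\end{prop}

\begin{proof}
Let $x$ be a general $k$-point, so that $x\notin X$, and put $q_j=\eta(x,e_j)\in\X$. The realizations of $q_j$ are general. Hence $\tau q_j=\tau x$, and $H_t$ fixes $q_j$ whenever it fixes $x$. Conversely, if $H_t$ fixes $\pi(q_1)$ then $\Delta_2(t)=0$, and if it fixes $\pi(q_2)$ then $\Delta_1(t)=0$. So $r(x)=\min_j r(\pi q_j)$, and one of the points $\pi(q_j)$ is as required.
\end{proof}

The next example is modelled on Mac Lane's geometrically non-reduced curve $y^p=a+cu^p$.

\begin{proof}[Proof of Theorem \ref{star}(2)]
Indices are taken modulo $3$. Let $\X_i$ be the set of $q\in\wh{\OO^3}$ such that $T_{i+1}(q)=T_{i+2}(q)=\zeta$ and
\begin{equation}\label{frob}
|(T_i-c^p)(q)|\le\max\bigl(|(T_{i+1}-a-cT_{i+2})(q)|^p,\ |p|\bigr)\quad\text{for all }a,c\in\OO .
\end{equation}
The set $\X=\X_1\cup\X_2\cup\X_3$ is closed and definable. Let $X=\pi(\X(K))$.

To see that $\X$ is path connected, let $q\in\X_i$. Along the path $\eta(q,te_{i+1})$, $t\in[0,1]$, the left side of \eqref{frob} is constant and the right side increases to $1$. From the end of this path, the maps $\eta(\cdot,t)$ lead within $\X_i$ to the generic type of $\OO^3$.

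Let $H$ be a definable homotopy and put $\Delta=\max_j\Delta_j$. General points with different reductions have the same image under $\tau$, so $\Delta(e)\ge1$. By continuity, there are a real time $t$ and an index $i$ with
\[
|p|<\Delta_i(t)=\Delta(t)<1 .
\]
Choose a general $k$-point $x$ with $|x_i|=1$. Choose $a,c\in k^\circ$ with $c^p=x_i$ and $a=x_{i+1}-cx_{i+2}$. Let $q$ be the point of the line
\[
T_i=c^p,\qquad T_{i+1}=a+cT_{i+2}
\]
at which $T_{i+2}=\zeta$. As $|c|=1$, we also have $T_{i+1}(q)=\zeta$. For all $a',c'\in\OO$,
\[
|c^p-c'^p|\le\max(|c-c'|^p,|p|),\qquad |(T_{i+1}-a'-c'T_{i+2})(q)|\ge|c-c'| .
\]
Hence $q\in\X_i$.

The line passes through $x$, so the realizations of $q$ are general. By (F3),
\[
|(T_i-c^p)(H_tq)|=\Delta(t),\qquad |(T_{i+1}-a-cT_{i+2})(H_tq)|\le\Delta(t).
\]
These relations involve only polynomials over $k$. They therefore hold at every $K$-point $w$ with $\pi(w)=\pi(H_tq)$. Since $\Delta(t)>\max(\Delta(t)^p,|p|)$, such a point violates \eqref{frob} and is not in $\X_i$. Since $\Delta(t)<1$, it has $T_i(w)\ne\zeta$ and is not in $\X_j$ for $j\ne i$. So $\pi(q)\in X$, while $H_t(\pi q)\notin X$.
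\end{proof}

\begin{thebibliography}{99}

\bibitem{CP} P. Cubides Kovacsics and J. Poineau, \emph{Definable sets of Berkovich curves}, J. Inst. Math. Jussieu 20 (2021); arXiv:1809.07156.

\bibitem{Du} A. Ducros, \emph{Espaces de Berkovich, polytopes, squelettes et mod\`eles}, Confluentes Math. 4 (2012).

\bibitem{HHM1} D. Haskell, E. Hrushovski and D. Macpherson, \emph{Definable sets in algebraically closed valued fields: elimination of imaginaries}, J. Reine Angew. Math. 597 (2006).

\bibitem{HHM2} D. Haskell, E. Hrushovski and D. Macpherson, \emph{Stable domination and independence in algebraically closed valued fields}, Lecture Notes in Logic 30, Cambridge University Press, 2008.

\bibitem{HL} E. Hrushovski and F. Loeser, \emph{Non-archimedean tame topology and stably dominated types}, Annals of Mathematics Studies 192, Princeton University Press, 2016.

\bibitem{Ku} F.-V. Kuhlmann, \emph{Elimination of ramification I: the generalized stability theorem}, Trans. Amer. Math. Soc. 362 (2010).

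\bibitem{Si} P. Simon, \emph{A guide to NIP theories}, Lecture Notes in Logic 44, Cambridge University Press, 2015.

\bibitem{Te} M. Temkin, \emph{Metric uniformization of morphisms of Berkovich curves}, Adv. Math. 317 (2017); arXiv:1410.6892.

\bibitem{W1} J. Welliaveetil, \emph{Finite morphisms between projective varieties and skeleta}, arXiv:1210.4781.

\bibitem{W2} J. Welliaveetil, \emph{Radiality of definable sets}, arXiv:1801.00550.

\end{thebibliography}

\end{document}
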